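\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Thick Points of the Planar Gaussian Free Field\\ Are Conformally Removable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\maketitle

\begin{abstract}
We show that the thick points of a planar log-correlated Gaussian field, of all nonzero thicknesses together, form a set which is negligible for extremal distances. In particular, every compact set of thick points is conformally removable. More precisely, for every $\beta>5/6$, the curves along which the circle averages of radius $r$ are uniformly $o((\log 1/r)^\beta)$ carry the whole conformal modulus between any two continua. This strengthens the theorem of Aru, Papon and Powell that the thick points of the Gaussian free field are totally disconnected.
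\end{abstract}

\section{Introduction}

This article is about the conformal geometry of the points at which a planar log-correlated field is unusually large. Let $D\subset\C$ be a domain and $h$ a centred Gaussian distribution on $D$ with covariance
\begin{equation}\label{cov}
\log\frac1{|x-y|}+\Lambda(x,y),\qquad \Lambda\in H^{2+\epsilon}_{\mathrm{loc}}(D\times D)\text{ for some }\epsilon>0.
\end{equation}
The main example is the Gaussian free field. Write $h_r(x)$ for the continuous version of the average of $h$ on the circle with centre $x$ and radius $r$. A point $x$ is \emph{$\gamma$-thick} if $h_r(x)/\log(1/r)$ tends to $\gamma$ as $r$ tends to $0$. For the free field and $|\gamma|\leq2$, these points form a set of Hausdorff dimension $2-\gamma^2/2$, by a theorem of Hu, Miller and Peres \cite{HMP}.

The closest earlier work is that of Aru, Papon and Powell \cite{APP}. Using the coupling of the free field with nested $\mathrm{CLE}_4$, they proved that the $\gamma$-thick points are totally disconnected for every $\gamma\neq0$. This leaves open whether they are also negligible from the conformal point of view. Recall that a compact set $K$ is \emph{conformally removable} if every homeomorphism of the sphere which is conformal off $K$ is a M\"obius map. Many totally disconnected sets are not removable. Sets of dimension less than $1$ are, which deals with $|\gamma|>\sqrt2$. As far as we know, the question was open for every $0<|\gamma|<\sqrt2$.

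We answer it for all $\gamma\neq0$ at once, and for the larger sets
\[
T_\beta=\Big\{x\in D:\ \limsup_{r\to0}\frac{|h_r(x)|}{(\log 1/r)^\beta}>0\Big\},\qquad \beta>\frac56 .
\]
If $\beta\leq1$, then $T_\beta$ contains the $\gamma$-thick points for every $\gamma\neq0$, and so has dimension $2$. Let us call a compact set $X\subset D$ \emph{$\beta$-flat} if
\[
\max_{x\in X}|h_r(x)|=o\big((\log 1/r)^\beta\big)\quad\text{as }r\to0 .
\]
Such a set avoids $T_\beta$. We write $\Gamma(F_0,F_1;U)$ for the family of rectifiable curves joining $F_0$ to $F_1$ in $U$, and $\Mod$ for the conformal modulus.

\begin{theo}\label{main}
Let $\beta>5/6$. Almost surely, for every open set $U\subset D$ and all disjoint nondegenerate continua $F_0,F_1\subset U$,
\[
\Mod\big\{\eta\in\Gamma(F_0,F_1;U):\ \eta\text{ is $\beta$-flat}\big\}=\Mod\Gamma(F_0,F_1;U).
\]
\end{theo}

\begin{cor}\label{rem}
Let $\beta>5/6$. The following hold almost surely.

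(i) For every compact $K\subset T_\beta$, every injective holomorphic function on $\C\setminus K$ is a M\"obius map. In particular, $K$ is conformally removable.

(ii) Let $\Omega\subset D$ be open and $f:\Omega\to\C$ an orientation-preserving topological embedding. If the linear dilatation of $f$ is bounded on $\Omega\setminus T_\beta$, then $f$ is quasiconformal. If $f$ has a nonzero complex derivative at every point of $\Omega\setminus T_\beta$, then $f$ is conformal.
\end{cor}

Theorem \ref{main} is false for $\beta\leq1/2$. We do not decide the range $1/2<\beta\leq5/6$, and we do not claim that $5/6$ is optimal.

To prove the theorem we must, given a curve and a metric $\rho\in L^2$ which may depend on the field, find a flat curve of almost the same $\rho$-length. We cut out the small boxes in which the field becomes too large and go around them. The detours contain new bad boxes, so that we obtain a branching system of boxes. We give each box a weight and show that the total weight is halved at every generation. Where the field is small, straight detours achieve this. Where it is large, the weight is locally an exponential of the field, and the detours are supplied by the self-duality of the corresponding electrical medium.

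\bigskip

\noindent\emph{Note:} the letter $C$ denotes constants which may change from line to line. They never depend on the metric $\rho$. A \emph{path} is a continuous image of $[0,1]$, a \emph{curve} is a rectifiable path, and $\Ha$ is the length measure.

\section{Preliminaries and notation}

\subsection{Log-correlated fields}

\subsubsection{The white noise field}

Fix a smooth radial function $k$, supported in the disc of radius $1/2$, with $\int k^2=1$. Let $W$ be a white noise on $\C\times[0,\infty)$. For integers $0\leq s\leq t$, define the smooth field
\[
\phi_{s,t}(x)=\int_{s\log2}^{t\log2}\int_\C e^uk\big(e^u(x-y)\big)\,W(dy,du),\qquad \phi_t=\phi_{0,t}.
\]
Its variance is $(t-s)\log2$, and its law is invariant under isometries and under a change of sign. Disjoint intervals of scales give independent fields, and $(\phi_{s,s+m}(2^{-s}\,\cdot))_{m\geq0}$ has the law of $(\phi_m)_{m\geq0}$. The restrictions of $(\phi_{s,t})_{t\geq s}$ to sets at mutual distances at least $2^{-s}$ are independent.

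As $t$ tends to infinity, $\phi_t$ converges to a distribution $\Phi$. With $\kappa=k*k$ seen as a function of the radius, the covariance of $\Phi$ is
\[
\int_0^\infty\kappa(e^u|x-y|)\,du=\log\frac1{|x-y|}+\int_{|x-y|}^1\frac{\kappa(v)-1}{v}\,dv .
\]
This has the form (\ref{cov}) with $\Lambda$ smooth. So does the covariance of $\Phi\circ\psi$, for any conformal map $\psi$. The following estimates are standard, and their proof is postponed to the appendix.

\begin{lemma}\label{gauss}
Let $K$ be compact and $\psi$ conformal on a neighbourhood of $K$. There exists $C$ such that, for $t$ large enough and $0\leq s<t$, the following hold with probability at least $1-2^{-t}$:
\begin{gather}
\max_K|\nabla\phi_{s,t}|\leq C2^t\sqrt t,\qquad \max_K|\phi_{s,t}|\leq C\sqrt{t(t-s)},\label{reg}\\
\big|(\Phi\circ\psi)_r(x)-\phi_t(\psi(x))\big|\leq C\sqrt t\quad\text{for }x\in K,\ 2^{-t-1}\leq r\leq2^{-t}.\label{circle}
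\end{gather}
\end{lemma}

\subsubsection{Comparing two fields}\label{coupling}

We use Theorem A of Junnila, Saksman and Webb \cite{JSW} in the following form. \emph{Let two fields on $D$ have covariances of the form (\ref{cov}), and let $D'$ be a bounded subdomain with closure in $D$. Then the fields can be coupled so that their difference on $D'$ is almost surely a H\"older continuous function.}

In such a coupling, the two fields have the same $\beta$-flat compact subsets of $D'$, and their sets $T_\beta$ agree in $D'$. When one of the fields is built from a white noise, we include the noise in the coupling by sampling it from its conditional law.

\subsection{Curves in the plane}

\subsubsection{Modulus}

A Borel function $\rho:\C\to[0,\infty]$ is \emph{admissible} for a family $\Gamma$ of curves if $\int_\eta\rho\geq1$ for all $\eta\in\Gamma$, and $\Mod\Gamma$ is the infimum of $\int\rho^2$ over admissible $\rho$. Removing a subfamily of modulus zero does not change the modulus. Fuglede's lemma \cite{Fug} states that, if Borel functions $\rho_j$ converge to $\rho$ in $L^2$, then along a subsequence $\int_\eta|\rho_j-\rho|\to0$ for all $\eta$ outside a family of modulus zero.

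A set $T\subset\C$, closed or not, is \emph{negligible for extremal distances} if, for all disjoint continua $F_0$ and $F_1$, the curves of $\Gamma(F_0,F_1;\C)$ which avoid $T$, except possibly at their endpoints, have the same modulus as the whole family \cite{AB,N1}.

\subsubsection{Boxes and screens}

A \emph{box} of \emph{level} $n$ is a closed dyadic square $B$ of side $2^{-n}$. We write $x_B$ for its centre and $vB$ for the concentric square of side $v2^{-n}$. Almost every point belongs to exactly $16$ of the squares $4B$ of a given level.

\begin{defi}
A set \emph{screens} the box $B$ if it meets every path which meets both $B$ and $\C\setminus4B$.
\end{defi}

Screens behave well under iteration, so we will work with them and extract curves only at the end. For this we use the fact that a continuum of finite length is arcwise connected \cite[Chapter 3]{Fal}, together with the following classical lemma.

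\begin{lemma}\label{topo}
Let $F_0,F_1$ be disjoint continua, and $X$ a compact set which meets every Jordan curve separating $F_0$ from $F_1$. Then some component of $X$ meets both $F_0$ and $F_1$.
\end{lemma}

\begin{proof}
Suppose not. Since components and quasi-components of a compact set coincide, $X$ is the disjoint union of compact sets $X_0$ and $X_1$ with $X\cap F_i\subset X_i$. Take a closed neighbourhood of $X_0\cup F_0$ which is disjoint from $X_1\cup F_1$ and bounded by finitely many disjoint polygons. One of the boundary polygons of the component containing $F_0$ separates $F_0$ from $F_1$, and it avoids $X$.
\end{proof}

\section{Resistances in an exponential medium}

Let $\Gamma$ be a family of curves in a compact set $K$, and $w$ a positive continuous function. The resistance of $\Gamma$ for the resistivity $w$ is
\[
R(\Gamma;w)=\sup_\rho\frac{L_\rho(\Gamma)^2}{\int_K\rho^2/w},\qquad L_\rho(\Gamma)=\inf_{\eta\in\Gamma}\int_\eta\rho,
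\]
where the supremum is over \emph{continuous} $\rho\geq0$. Enlarging $K$ does not change it, since $\rho$ can be extended with arbitrarily little extra energy. The inverse $1/R(\Gamma;w)$ is the infimum of $\int\rho^2/w$ over continuous admissible $\rho$. By taking maxima of metrics, we see that it is subadditive in $\Gamma$.

Let $\Gamma_Q$ be the family of curves in $Q=[0,3]\times[0,1]$ which join the two short sides.

\begin{prop}\label{rsw}
For every $\epsilon>0$ there exists $C_0$ such that, for all integers $m\geq C_0$ and all $\lambda\in\R$,
\[
P\Big[\log R(\Gamma_Q;e^{\lambda\phi_m})\leq C_0+C_0|\lambda|\sqrt m\Big]\geq1-\epsilon .
\]
\end{prop}

The ingredients of the proof are known. The duality goes back to Keller \cite{Kel} and Dykhne \cite{Dyk}. Biskup, Ding and Goswami \cite{BDG} combined it with Gaussian concentration and a Russo--Seymour--Welsh argument for the discrete free field. The passage from squares to rectangles by conformal maps comes from Liouville first passage percolation \cite{DF,DDDF}. We give the details because we need uniformity in $\lambda$.

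\subsection{Duality}

Let $\Gamma_\leftrightarrow$ and $\Gamma_\updownarrow$ be the families of left-right and top-bottom crossings of the square $Q_0=[0,1]^2$.

\begin{lemma}\label{dual}
For all $m$ and $\lambda$, we have $P[R(\Gamma_\leftrightarrow;e^{\lambda\phi_m})\leq1]\geq1/2$.
\end{lemma}

\begin{proof}
Let $\rho_1,\rho_2\geq0$ be continuous, and let $u$ be the $\rho_1$-distance to the left side within $Q_0$. It is Lipschitz, with $|\nabla u|\leq\rho_1$. For $0<y<L_{\rho_1}(\Gamma_\leftrightarrow)$, the compact set $\{u=y\}$ separates the left side from the right side, so it contains a continuum joining top to bottom. For almost every $y$ it has finite length, and then it contains an arc of $\Gamma_\updownarrow$. The co-area formula gives
\[
L_{\rho_1}(\Gamma_\leftrightarrow)L_{\rho_2}(\Gamma_\updownarrow)\leq\int_{Q_0}\rho_2|\nabla u|\leq\Big(\int_{Q_0}\rho_1^2/w\Big)^{1/2}\Big(\int_{Q_0}\rho_2^2w\Big)^{1/2}.
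\]
Hence $R(\Gamma_\leftrightarrow;w)R(\Gamma_\updownarrow;1/w)\leq1$. For $w=e^{\lambda\phi_m}$ the two factors have the same law, by a quarter turn and a change of sign.
\end{proof}

\subsection{Proof of Proposition \ref{rsw}}

Take a point $x$ of the left side of $Q_0$ and a point $y$ of the right side. Map the interior of $Q_0$ conformally onto the strip $\R\times(0,1)$, sending $x$ to $-\infty$ and $y$ to $+\infty$, and precompose with a slight contraction towards the centre of $Q_0$. We obtain a map which is conformal on a neighbourhood of $Q_0$, takes its values in the strip, and sends a neighbourhood of $x$ to the left of $Q$ and a neighbourhood of $y$ to the right of $Q$.

By compactness, $\Gamma_\leftrightarrow$ is thus a finite union $\Gamma_1\cup\dots\cup\Gamma_J$, with maps $\psi_1,\dots,\psi_J$ conformal near $Q_0$, such that the image by $\psi_j$ of any curve of $\Gamma_j$ contains a curve of $\Gamma_Q$. Pulling back a metric $\rho$ to $(\rho\circ\psi_j)|\psi_j'|$ shows that
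\[
R(\Gamma_Q;w)\leq R(\Gamma_j;w\circ\psi_j).
\]
By Lemma \ref{dual} and subadditivity, there is an index $j$, depending on $m$ and $\lambda$, such that $R(\Gamma_j;e^{\lambda\phi_m})\leq J$ with probability at least $1/(2J)$.

Couple $\Phi$ with a copy $\Phi'$ so that $\Phi\circ\psi_j-\Phi'$ is continuous near $Q_0$. Applying (\ref{circle}) to both fields, we get $\max_{Q_0}|\phi_m\circ\psi_j-\phi'_m|\leq C\sqrt m$ with probability at least $1-1/(4J)$, for $m$ large. Therefore
\[
P\Big[\log R(\Gamma_Q;e^{\lambda\phi_m})\leq\log J+C|\lambda|\sqrt m\Big]\geq\frac1{4J}.
\]
The map $f\mapsto\log R(\Gamma_Q;e^{\lambda f})$ is $|\lambda|$-Lipschitz for the uniform norm, and the Cameron--Martin unit ball of $\phi_m$ consists of functions bounded by $\sqrt m$. By the Gaussian isoperimetric inequality \cite{Bor}, adding $\tau|\lambda|\sqrt m$ to the bound raises the probability to $1-\epsilon$, where $\tau$ depends only on $J$ and $\epsilon$. \qed

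\section{A branching system of boxes}

In this section we work with the field $\Phi$, inside a large fixed square $K$. Given $\beta>5/6$, we fix a number $a$ and an even integer $p\geq2$ such that
\[
\frac56<a<a+\frac1p<\beta .
\]

\subsection{Weights}

The construction depends on an integer $N$: we ignore the first $N$ scales of the field, which has no effect on flatness. For a box $B$ of level $n\geq N$, define its \emph{height} and its \emph{potential} by
\[
S(B)=\phi_{N,n}(x_B),\qquad V(B)=\sqrt n\,\Big(\frac{S(B)}{n^a}\Big)^p .
\]
We say that $B$ is \emph{low} if $|S(B)|\leq n^a$, and \emph{high} otherwise. Given a Borel function $\rho\geq1$ in $L^2_{\mathrm{loc}}$, the \emph{energy} and the \emph{weight} of $B$ are
\[
\En(B)=\int_{4B}\rho^2,\qquad \omega(B)=n^5e^{V(B)/2}\,\En(B)^{1/2}.
\]
For $s<t$ and a set $E$, let $\A_{s,t}(E)$ be the set of boxes $B'\subset E$ of level $t$ such that $|\phi_{s,t}(x_{B'})|>t^a/2$. A given box satisfies this inequality with probability at most
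\begin{equation}\label{tail}
2\exp(-t^{2a-1}/8),\qquad\text{where }2a-1>2/3 .
\end{equation}
Finally, we let
\[
\theta_n=\sum_{t>n}t^5\exp\Big(\frac{3^p\sqrt t-t^{2/3}}2\Big),
\]
which tends to $0$ as $n$ tends to infinity.

\subsection{Good sub-boxes}\label{good}

All the probabilistic input is collected in this subsection, in which $\rho$ plays no role. For a box $B$ of level $n\geq N$, put
\[
s=n+\lceil2\log_2n\rceil,\qquad m=\lceil n^{2/3}\rceil .
\]
The \emph{sub-boxes} of $B$ are the boxes $b\subset2B$ of level $s$. There are at most $16n^4$ of them. The annulus between $b$ and $3b$ is the union of four rectangles similar to $Q$, which we call the \emph{rectangles of $b$}.

\begin{defi}
If $B$ is low, a sub-box $b$ is \emph{good} when
\begin{equation}\label{goodlow}
\#\A_{s,t}(3b)\leq4^{t-s}\exp(-t^{2/3})\quad\text{for all }t>s.
\end{equation}
If $B$ is high, let $\lambda=pV(B)/S(B)$. A sub-box $b$ is then \emph{good} when
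\begin{equation}\label{goodhigh}
\max_{3b}|\phi_{s,s+m}|\leq C_0m\quad\text{and}\quad\log R(\Gamma;e^{\lambda\phi_{s,s+m}})\leq C_0+C_0|\lambda|\sqrt m
\end{equation}
for the family $\Gamma$ of long crossings of each rectangle of $b$.
\end{defi}

The height $S(B)$ is independent of $(\phi_{s,t})_{t\geq s}$. We fix $C_0$ so that, for $n$ large and conditionally on $S(B)$, each sub-box fails to be good with probability at most $8^{-98}$. In the low case this holds by (\ref{tail}) and Markov's inequality. In the high case it holds by scaling, Lemma \ref{gauss} and Proposition \ref{rsw}.

\begin{lemma}\label{event}
Almost surely there exists $N_0$ such that:

(i) the bounds (\ref{reg}) hold for all $t\geq N_0$ and $s<t$;

(ii) $\#\A_{N,t}(K)\leq4^t\exp(-t^{2/3})$ for all $t>N\geq N_0$;

(iii) for all $n\geq N\geq N_0$, every box $B$ of level $n$ with $4B\subset K$ is screened by the union of its good sub-boxes.
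\end{lemma}

\begin{proof}
Points (i) and (ii) follow from Lemma \ref{gauss}, (\ref{tail}) and the Borel--Cantelli lemma. Point (iii) is a Peierls argument. Let $M=2^{s-n}\geq n^2$. If a path from $B$ to $\partial(2B)$ avoids the good sub-boxes, there is a chain of $M/2$ distinct bad sub-boxes, each touching the next. There are at most $4M^28^{M/2}$ possible chains.

Each chain contains at least $M/98$ boxes whose centres are at mutual sup-distances at least $4\cdot2^{-s}$. Conditionally on $S(B)$, these boxes are good or bad independently. Thus (iii) fails for a given pair $(B,N)$ with probability at most $4M^28^{-M/2}$. There are $O(n4^n)$ pairs at level $n$, and the Borel--Cantelli lemma applies.
\end{proof}

The rest of the section is deterministic. We work on the event of Lemma \ref{event} and take $N\geq N_0$. We will increase $N_0$ finitely many times, in a way which does not depend on $\rho$.

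\subsection{Exit boxes}

Let $s\geq N$, and let $Y$ be a compact set whose $4\cdot2^{-s}$-neighbourhood lies in $K$. Put
\[
Y^{(s)}=\{y\in Y:\ |\phi_{s,t}(y)|\leq t^a\text{ for all }t>s\},
\]
which is compact. A box $B'$ of level $t>s$ is an \emph{exit box} for $(Y,s)$ if it contains a point $y\in Y$ for which $t$ is the first index with $|\phi_{s,t}(y)|>t^a$. The set $Y$ is covered by $Y^{(s)}$ and the exit boxes.

\begin{lemma}\label{exit}
An exit box $B'$ of level $t$ satisfies $|\phi_{s,t}(x_{B'})|>t^a/2$ and
\[
|\phi_{s,j}(x)|\leq j^a+C\sqrt j\qquad\text{for }x\in4B',\ s\leq j\leq t .
\]
Every accumulation point of a sequence of distinct exit boxes lies in $Y^{(s)}$.
\end{lemma}

\begin{proof}
Let $y\in B'$ be as in the definition. We have $|\phi_{s,j}(y)|\leq j^a$ for $j<t$, and $|\phi_{t-1,t}(y)|\leq C\sqrt t$ by (\ref{reg}). Also by (\ref{reg}), $\phi_{s,j}$ varies by at most $C\sqrt j$ on $4B'$ for $j\leq t$. This gives both bounds. The levels of distinct exit boxes tend to infinity, so the last claim follows from the continuity of each $\phi_{s,j}$.
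\end{proof}

\subsection{The children of a box}

\begin{prop}\label{step}
Let $B$ be a box of level $n\geq N$ with $4B\subset K$. There exist a compact set $Z(B)\subset4B$ and a countable family of boxes $B'$, the \emph{children} of $B$, with levels greater than $n$ and with $4B'\subset4B$, such that:

(i) the union of $Z(B)$ and the children screens $B$;

(ii) $\int_{Z(B)}\rho\,d\Ha\leq\omega(B)$ and $\sum_{B'}\omega(B')\leq\omega(B)/2$;

(iii) $|\phi_{N,j}(x)|\leq|S(B)|+2j^a$ if $x\in Z(B)$ and $j\geq n$, and also if $x\in4B'$ for a child $B'$ of level $t$ and $n\leq j\leq t$;

(iv) every accumulation point of a sequence of distinct children lies in $Z(B)$.
\end{prop}

Let $s$ and $m$ be as in Section \ref{good}. By Lemma \ref{event}, point (i) holds as soon as we screen every good sub-box. By (\ref{reg}),
\begin{equation}\label{start}
|\phi_{N,j}(x)-S(B)|\leq C\sqrt{n\log n}\qquad\text{for }x\in4B,\ n\leq j\leq s .
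\end{equation}

\subsubsection{Proof for a low box}

For each good sub-box $b$ we are going to choose $v\in(1,2)$. The square contour $Y_b=\partial(vb)$ screens $b$. We let $Z(B)$ be the union of the sets $Y_b^{(s)}$, and the children be the exit boxes for the pairs $(Y_b,s)$. Points (i), (iii) and (iv) follow from Lemma \ref{exit} and (\ref{start}), whatever the values of $v$.

By (iii), a child $B'$ of level $t$ has $|S(B')|\leq3t^a$, hence $V(B')\leq3^p\sqrt t$. The total weight of the exit boxes for $(\partial(vb),s)$ is therefore at most
\[
F(v)=\sum_{t>s}t^5e^{3^p\sqrt t/2}\sum_{B'\in\A_{s,t}(3b)}\En(B')^{1/2}\,\mathbf 1_{\{B'\cap\partial(vb)\neq\emptyset\}} .
\]
A box of level $t$ meets $\partial(vb)$ for a set of $v$ of measure at most $2^{1+s-t}$. The energies of the boxes of level $t$ in $3b$ add up to at most $16\En(B)$. The Cauchy--Schwarz inequality and (\ref{goodlow}) thus give
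\[
\int_1^2F(v)\,dv\leq8\theta_n\En(B)^{1/2}.
\]
We also have
\[
\int_1^2\int_{\partial(vb)}\rho\,d\Ha\,dv=2^{s+1}\int_{2b\setminus b}\rho\leq4\En(B)^{1/2}.
\]
By Markov's inequality we can choose $v$ so that $F(v)\leq24\theta_n\En(B)^{1/2}$ and $\int_{Y_b}\rho\,d\Ha\leq12\En(B)^{1/2}$. There are at most $16n^4$ sub-boxes and $\omega(B)\geq n^5\En(B)^{1/2}$, so (ii) holds for $n$ large. \qed

\subsubsection{Proof for a high box}

Here $Z(B)$ is empty and all the children have level $t=s+m$. Point (iv) is then void. Point (iii) follows from (\ref{start}), since (\ref{reg}) gives $|\phi_{s,j}|\leq Cn^{5/6}$ for $s\leq j\leq t$.

Write $S=S(B)$ and $V=V(B)$, so that $|S|>n^a$ and $V>\sqrt n$. Fix a good sub-box $b$. We first linearize the potential. Let $B'\subset3b$ be a box of level $t$, let $x\in4B'\cap3b$, and put $\xi=\phi_{s,t}(x)$. By (\ref{reg}), (\ref{start}) and (\ref{goodhigh}),
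\[
S(B')=S+\xi+O(\sqrt{n\log n}),\qquad|\xi|\leq C_0m .
\]
Since $a>5/6$, both $\sqrt{n\log n}/|S|$ and $(m/S)^2$ are $o(n^{-1/3})$. Hence
\[
\big(S(B')/S\big)^p=1+p\xi/S+o(n^{-1/3}).
\]
Put $q=pa-1/2$, which is greater than $1$. As $t=n+(1+o(1))n^{2/3}$ and $\xi/S=o(1)$, we get
\[
V(B')=V\Big(\frac nt\Big)^q\Big(\frac{S(B')}S\Big)^p=V\Big(1-qn^{-1/3}+\frac{p\xi}S+o(n^{-1/3})\Big).
\]
These errors are uniform in $B$, $b$, $B'$ and $x$. Recalling that $\lambda=pV/S$, we conclude that for $n$ large
\begin{equation}\label{gain}
V(B')-\lambda\phi_{s,t}(x)\leq V-Vn^{-1/3}.
\end{equation}
On the other hand $|\lambda|\sqrt m\leq CVn^{1/3-a}$ and $Vn^{-1/3}\geq n^{1/6}$. For $n$ large, the four resistances in (\ref{goodhigh}) therefore satisfy
\begin{equation}\label{loss}
\log R(\Gamma;e^{\lambda\phi_{s,t}})\leq\tfrac12Vn^{-1/3}.
\end{equation}

We now turn the weights into a metric. For each box $B'\subset3b$ of level $t$, take a continuous function $\chi_{B'}$ with $\mathbf 1_{3B'}\leq\chi_{B'}\leq\mathbf 1_{4B'}$, and let
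\[
\hat\rho=\sum_{B'}2^t\omega(B')\chi_{B'} .
\]
Let $\eta$ be a long crossing of a rectangle of $b$. If it meets $B'$, it has length at least $2^{-t}$ in $3B'$. So the total weight of the boxes $B'$ which it meets is at most $\int_\eta\hat\rho$. Almost everywhere, $\hat\rho^2\leq16\sum_{B'}4^t\omega(B')^2\mathbf 1_{4B'}$, and (\ref{gain}) yields
\[
\int_{3b}\hat\rho^{\,2}e^{-\lambda\phi_{s,t}}\leq256\,t^{10}e^{V-Vn^{-1/3}}\sum_{B'}\En(B')\leq Ce^{-Vn^{-1/3}}\omega(B)^2 .
\]
By (\ref{loss}) and the definition of the resistance, each rectangle of $b$ has a long crossing $\eta$ with
\[
\int_\eta\hat\rho\leq C\exp(-n^{1/6}/4)\,\omega(B).
\]
These four crossings screen $b$, because a path from $b$ to $\partial(3b)$ crosses one of the rectangles in the short direction. We take as children, for every good $b$, the boxes $B'\subset3b$ of level $t$ which meet one of the four crossings. This gives (i). Their total weight is at most $Cn^4\exp(-n^{1/6}/4)\,\omega(B)$, which gives (ii) for $n$ large. \qed

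\subsection{The limit set}

\begin{prop}\label{tree}
Let $B$ be a box of level $n\geq N$ with $4B\subset K$ and $\omega(B)\leq1$. There is a compact set $X(B)\subset4B$ which screens $B$ and satisfies
\[
\int_{X(B)}\rho\,d\Ha\leq2\omega(B),\qquad \max_{X(B)}|\phi_{N,j}|\leq3j^{a+1/p}\quad\text{for all }j\geq n .
\]
\end{prop}

\begin{proof}
Iterating Proposition \ref{step} gives a tree of boxes rooted at $B$. The total weight of its $i$-th generation is at most $2^{-i}\omega(B)$. Along an infinite ray $(B_i)_{i\geq0}$, the squares $4B_i$ decrease to a point. Let $X_\infty$ be the set of these points, and let $X(B)$ be the union of $X_\infty$ and of the sets $Z(B')$ over all vertices $B'$ of the tree.

\emph{Compactness.} The set $X(B)$ is the union of $Z(B)$ and of the sets $X(B')$ built from the children. Take a sequence in $X(B)$. If it has infinitely many terms in $Z(B)$, or visits the sets of infinitely many children, it accumulates in $Z(B)$ by (iv). Otherwise a subsequence stays in a single $X(B')$, and we repeat the argument there. If this never stops, a diagonal subsequence converges to a point of $X_\infty$.

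\emph{Screening.} By (i), a path which meets $B$ and $\C\setminus4B$ either meets some $Z(B')$, or meets all the boxes of an infinite ray. In the second case it contains the limit point of the ray.

\emph{Length.} Since $\rho\geq1$, the side of $4B'$ is at most $\En(B')^{1/2}\leq\omega(B')$. Covering $X_\infty$ with the squares $4B'$ of the $i$-th generation shows that $\Ha(X_\infty)=0$. The bound on the integral then follows from (ii).

\emph{Size of the field.} Every vertex $B'$, of level $t$ say, has weight at most $1$ and energy at least $4^{-t}$. Hence $V(B')\leq2t$, which implies $|S(B')|\leq t^{a+1/p}$. We conclude by applying (iii) along the finite or infinite ray leading to a given point of $X(B)$.
\end{proof}

\section{The modulus of flat curves}

\subsection{Flattening almost every translate}

\begin{prop}\label{flatten}
Let $\beta>5/6$. Almost surely, the following holds for every finite union $Y$ of curves and every nonnegative Borel function $\rho\in L^2_{\mathrm{loc}}(\C)$. For almost every $z$ such that $Y+z\subset D$, and for every $\delta>0$, there is a compact $\beta$-flat set $X$ of finite length such that:

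(i) $X$ lies within distance $\delta$ of $Y+z$;

(ii) $X$ meets every path of diameter greater than $\delta$ which meets $Y+z$;

(iii) $\int_X\rho\,d\Ha\leq\int_{Y+z}\rho\,d\Ha+\delta$.
\end{prop}

\begin{proof}
By Section \ref{coupling} and an exhaustion of $D$, we may assume that $h=\Phi$. We work on the event of Lemma \ref{event} for a sequence of squares $K$ which exhausts the plane. Restrict $z$ to a bounded set, and choose $K$ containing the $1$-neighbourhoods of all the sets $Y+z$. We define energies and weights with the function $\rho+1$.

By Lemma \ref{exit}, an exit box $B'$ of level $t$ for $(Y+z,N)$ belongs to $\A_{N,t}(K)$ and has $|S(B')|\leq3t^a$. The total weight of the exit boxes is thus at most
\[
G_N(z)=\sum_{t>N}t^5e^{3^p\sqrt t/2}\sum_{B'\in\A_{N,t}(K)}\En(B')^{1/2}\,\mathbf 1_{\{B'\cap(Y+z)\neq\emptyset\}} .
\]
The set $Y$ can be covered by $O(2^t)$ discs of radius $2^{-t}$. So a given box of level $t$ meets $Y+z$ for a set of $z$ of area at most $C_Y2^{-t}$. By Lemma \ref{event} (ii) and the Cauchy--Schwarz inequality,
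\[
\int G_N(z)\,dz\leq4C_Y\,\theta_N\,\|\rho+1\|_{L^2(2K)} .
\]
By Fatou's lemma, $\liminf_NG_N(z)=0$ for almost every $z$. For such a $z$, choose $N\geq N_0$ with $G_N(z)\leq\min(1,\delta/2)$ and $6\cdot2^{-N}<\min(1,\delta)$. Let
\[
X=(Y+z)^{(N)}\cup\bigcup_{B'}X(B'),
\]
where $B'$ runs over the exit boxes and $X(B')$ is given by Proposition \ref{tree}.

The set $X$ is compact by Lemma \ref{exit}. Each square $4B'$ has diameter less than $\delta$, which gives (i) and (ii). The sets $X(B')$ have total $(\rho+1)$-length at most $2G_N(z)$, which gives (iii) and the finiteness of the length. Finally, Lemma \ref{exit} and Proposition \ref{tree} show that $|\phi_{N,j}|\leq3j^{a+1/p}$ on $X$ for all $j\geq N$. The field $\phi_N$ is bounded on $X$, and almost surely (\ref{circle}) holds on $K$ for all large $t$, with $\psi$ the identity. As $a+1/p<\beta$, the set $X$ is $\beta$-flat.
\end{proof}

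\subsection{Proof of Theorem \ref{main}}

Let $\rho\in L^2(\C)$ be admissible for the $\beta$-flat curves of $\Gamma=\Gamma(F_0,F_1;U)$. It is enough to show that $\int_\eta\rho\geq1$ for all $\eta\in\Gamma$ outside a family of modulus zero. Let $\rho_r(x)$ be the average of $\rho$ on the disc with centre $x$ and radius $r$.

Take $\eta\in\Gamma$, with endpoints $x_0\in F_0$ and $x_1\in F_1$. Let $r>0$ be such that $4r$ is smaller than $|x_0-x_1|$, the diameters of $F_0$ and $F_1$, and the distance from $\eta$ to $\C\setminus U$. Let $Y$ be the union of $\eta$ and the circles of radius $2r$ centred at $x_0$ and $x_1$. This set is connected. For $|z|<r$, the translated circles still surround $x_0$ and $x_1$, so $Y+z$ meets both $F_0$ and $F_1$.

For almost every such $z$ and every $\delta<r$, Proposition \ref{flatten} provides a set $X\subset U$. A Jordan curve which separates $F_0$ from $F_1$ meets $Y+z$. It also surrounds $F_0$ or $F_1$, so its diameter exceeds $\delta$, and hence it meets $X$. By Lemma \ref{topo}, $X$ contains an arc of $\Gamma$. This arc is $\beta$-flat, and therefore
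\[
1\leq\int_X\rho\,d\Ha\leq\int_{Y+z}\rho\,d\Ha+\delta .
\]
Letting $\delta$ tend to $0$ and averaging over $z$, we obtain
\[
1\leq\int_\eta\rho_r+8\pi r\sup\rho_r .
\]
The last term tends to $0$ with $r$, because $\pi r^2\rho_r(x)^2$ is at most the integral of $\rho^2$ over a disc of radius $r$. Since $\rho_r\to\rho$ in $L^2$, Fuglede's lemma ends the proof. \qed

\section{Applications and comments}

\subsection{Removability}

\begin{proof}[Proof of Corollary \ref{rem}]
Theorem \ref{main}, applied to $\Phi$ with $U=\C$, shows that the set $T_\beta$ of $\Phi$ is negligible for extremal distances. By Section \ref{coupling}, so is $T_\beta\cap D'$ for the field $h$, for every bounded subdomain $D'$ with closure in $D$.

Ahlfors and Beurling \cite{AB} proved that a compact set is negligible for extremal distances if and only if every injective holomorphic function on its complement is a M\"obius map. This gives (i).

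For (ii) we use a special case of Theorem 1.3 of Ntalampekos \cite{N1}: an orientation-preserving embedding whose linear dilatation is at most $H$, outside a set which is negligible for extremal distances and need not be closed, is quasiconformal with a constant depending only on $H$. We apply it on the sets $\Omega\cap D'$. At a point where $f$ has a nonzero complex derivative, its linear dilatation is $1$. The set $T_\beta$ has zero area, by the law of the iterated logarithm and Fubini's theorem. In the second case $f$ is therefore quasiconformal with $\bar\partial f=0$ almost everywhere, so it is conformal.
\end{proof}

The corollary applies to the singular points of the supercritical Liouville quantum gravity metrics, that is, the points at infinite distance from all others. Indeed, at such a point the upper limit of $h_r(x)/\log(1/r)$ is positive, by \cite[Proposition 1.11]{Pf}, so they belong to $T_1$.

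\subsection{Relation to earlier results}

In \cite{APP}, the thick points and the singular points are separated by the loops of a nested $\mathrm{CLE}_4$. These loops are countably many and not rectifiable, so they give no information on the modulus. Proposition \ref{flatten} recovers total disconnectedness, for the whole of $T_\beta$ and for every covariance (\ref{cov}). Indeed, when $Y$ is a small circle around $x$, it provides a compact set which avoids $T_\beta$ and separates $x$ from the outside of a small disc.

The proof of Theorem \ref{main} with $\rho=1$ also shows that the Euclidean distance between $F_0$ and $F_1$ within $U$ is the infimum of the lengths of $\beta$-flat arcs joining them.

Making a typical translate of a curve go around small bad regions is a familiar way of proving removability; see \cite{KMS} and \cite{N2}. In our setting the detours themselves meet the bad set. What allows us to repair them indefinitely is the convex potential $V$, whose decrease (\ref{gain}) exceeds the cost (\ref{loss}) of a crossing.

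\subsection{The exponent}

For fixed $x$, the sequence $(\phi_n(x))_{n\geq0}$ is a Gaussian random walk. By the law of the iterated logarithm and (\ref{circle}), almost every point of $D$ belongs to $T_{1/2}$. The $\frac12$-flat curves thus lie in a set of zero area and have modulus zero, so Theorem \ref{main} fails for $\beta\leq1/2$.

The value $5/6$ comes from the high boxes. Over $m$ scales the potential decreases by a fraction of order $m/n$. This has to exceed the error $n^{1/2-a}$ due to the oscillation of the field, and the error $m^2n^{-2a}$ due to the linearization. The two conditions are compatible exactly when $a>5/6$. We expect the theorem to hold for every $\beta>1/2$, but we have not proved this.

\appendix

\section{Proof of Lemma \ref{gauss}}

We use the following consequence of Dudley's bound and the Borell--TIS inequality \cite{AT}. Let $G$ be a centred Gaussian field on a subset of a unit cube of $\R^2$ or $\R^3$. Assume that its variance is at most $C_1$, and that $E[(G(y)-G(y'))^2]\leq C_1|y-y'|^{2/3}$. Then $G$ has a continuous version, and
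\begin{equation}\label{sup}
P[\sup|G|>u]\leq Ce^{-u^2/C},
\end{equation}
where $C$ depends only on $C_1$.

After rescaling space by $2^t$, the coordinates of $2^{-t}\nabla\phi_{s,t}$ satisfy these assumptions uniformly in $s$ and $t$. A union bound over $O(4^t)$ cubes gives the first half of (\ref{reg}). The second half follows from the first and from a Gaussian tail bound on a $2^{-t}$-net of $K$.

For (\ref{circle}), let $k_{u,x}=e^uk(e^u(x-\cdot))$. In $L^2(\C)$ we have $\|k_{u,x}-k_{u,x'}\|\leq Ce^u|x-x'|$. Let $\mu_{x,r}$ be the image by $\psi$ of the uniform probability on the circle with centre $x$ and radius $r$. The variable
\[
G(x,r)=(\Phi\circ\psi)_r(x)-\phi_t(\psi(x))
\]
is the integral against $W$ of the kernel
\[
f_u(x,r)=\int k_{u,y}\,\mu_{x,r}(dy)-\mathbf 1_{\{e^u\leq2^t\}}k_{u,\psi(x)} .
\]
Put $v=e^u2^{-t}$. If $v\leq1$, then $\|f_u\|^2\leq Cv^2$. If $v>1$, then $\|f_u\|^2\leq C/v$, because $\mu_{x,r}$ gives mass at most $C/v$ to any disc of radius $e^{-u}$. Integrating against $du=dv/v$ shows that $G$ has bounded variance.

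Now suppose that $|x-x'|+|r-r'|=\delta2^{-t}$ with $\delta\leq1$. Matching the two circles by their angles gives $\|f_u(x,r)-f_u(x',r')\|\leq C\delta v$. Hence
\[
E\big[(G(x,r)-G(x',r'))^2\big]\leq C\int_0^\infty\min(\delta^2v^2,v^{-1})\,\frac{dv}v\leq C\delta^{2/3}.
\]
We conclude with (\ref{sup}) and another union bound over $O(4^t)$ cubes. \qed

\end{document}
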